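# A short proof of the combination theorem for metric bundles, without the barycenter hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mj and Sardar proved that a flaring metric bundle with hyperbolic base and uniformly hyperbolic fibers is hyperbolic, provided the barycenter maps of the fibers are uniformly coarsely surjective. We give a short proof that uses only textbook facts about hyperbolic spaces. It needs no global sections, and so it also shows that the hypothesis on barycenter maps is unnecessary.

## 1. Introduction

### Definitions and statement

We recall the definitions of [MS]. Let $p:X\to B$ be a surjective 1-Lipschitz map of geodesic spaces. Write $d$ for both metrics, $F_b=p^{-1}(b)$ for the fibers, and $d_b$ for the path metric induced on $F_b$.

The map $p$ is a **metric bundle** if there are a function $f$ and a constant $c\ge1$ such that:

1. Each $(F_b,d_b)$ is geodesic, and for $x,y\in F_b$, $d(x,y)\le r$ implies $d_b(x,y)\le f(r)$.
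2. If $\gamma$ is a geodesic of length at most 1 in $B$, then each point of $p^{-1}(\gamma)$ is joined to the fibers over both ends of $\gamma$ by paths in $p^{-1}(\gamma)$ of length at most $c$.

It is a **metric graph bundle** if it is a simplicial map of connected graphs with unit edges such that the fibers over vertices are connected, condition 1 holds for their vertices, and each vertex of $F_a$ has a neighbor in $F_b$ whenever $a,b$ are adjacent. In this case "fiber" means a fiber over a vertex, and we put $c=2$.

A *$k$-qi lift* of a geodesic $\gamma:I\to B$ is a $(k,k)$-quasi-isometric embedding $\alpha:I\to X$ with $p\alpha=\gamma$. For graphs, $\gamma$ is an edge path and equality is required only at integers. The bundle is *$k$-flaring* if there are $\lambda>1$ and positive integers $m,M_0$ with the following property. For any two $k$-qi lifts $\alpha,\alpha'$ of a geodesic $\gamma:[-m,m]\to B$, the width $w(t)=d_{\gamma(t)}(\alpha(t),\alpha'(t))$ satisfies
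$$w(0)\ge M_0\quad\Longrightarrow\quad \lambda w(0)\le\max\{w(-m),w(m)\}.$$
The **flaring condition** says that the bundle is $k$-flaring for every $k\ge1$.

**Theorem 1.** *Let $p:X\to B$ be a metric bundle or a metric graph bundle whose base and fibers are $\delta$-hyperbolic. If the flaring condition holds, then $X$ is hyperbolic.*

*It suffices to assume $k$-flaring for the single value $k=6c$. The hyperbolicity constant depends only on $f,c,\delta$ and the constants $\lambda,m,M_0$ for this value.*

### Previous results

For a tree as base, the result goes back to Bestvina and Feighn [BF]. Kapovich and Sardar [KS] gave a second, longer proof for trees of spaces under a weaker flaring assumption. Hamenstädt [Ham] treated metric fibrations over a proper hyperbolic base.

For a general hyperbolic base, Mj and Sardar [MS, Theorem 4.3] proved hyperbolicity under the flaring condition and one further hypothesis: the barycenter maps $\partial^3F_b\to F_b$ are uniformly coarsely surjective. Their proof has the following stages:

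- replace the bundle by a graph bundle;
- construct global quasi-isometric sections from ideal triples;
- prove that ladders of small girth between two sections are hyperbolic;
- cut general ladders into such pieces, and reassemble them using the combination theorem of Mj and Reeves [MR];
- prove that bundles of tripods are hyperbolic, and apply a criterion on families of paths.

Later extensions build on this proof. Halder's theorem on trees of metric bundles [Hal] uses [MS] and keeps the barycenter hypothesis. Dowdall, Durham, Leininger, Russell and Sisto [DDLRS] allow fibers that are not properly embedded; they assume a suitable family of sections and follow the strategy of [MS]. I know of no essentially different proof for a general base.

### What is new

The proof below needs none of the five stages above, and it quotes no combination theorem. Its only outside inputs are the standard facts (H1)–(H5) of Section 2.

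Theorem 1 also drops the barycenter hypothesis, which to my knowledge is new for a general hyperbolic base. The fibers may now be lines, rays, or bounded spaces whose diameters are not uniformly bounded.

The main tool is the *shadow* of a ball: the set of points from which some lift of a base geodesic reaches the ball. Shadows meet fibers in coarsely convex sets (Lemma 4). By flaring, two shadows cast on a fiber from far away in opposite directions have bounded overlap (Lemma 5). A pigeonhole argument in one fiber then shows that a path of length $n$ joining the ends of a lift passes within $o(n)$ of every point of the lift (Proposition 6). It follows that triangles of perimeter $n$ have $o(n)$-centers (Proposition 7), and this implies hyperbolicity.

## 2. Preliminaries

### Hyperbolic spaces

Write $(u|v)_o=\frac12(d(o,u)+d(o,v)-d(u,v))$. The triangle inequality gives
$$(u|v)_o\ge d(o,u)-d(u,v).\tag{1}$$
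An *$r$-center* of a triangle is a point within $r$ of all three sides.

After enlarging $\delta$ to a suitable positive integer, (H1)–(H4) hold in $B$ and in every fiber. For these facts and (H5), see [GH, Chapters 2 and 5] and [BH, Section III.H.1].

- **(H1)** Let $q$ be the point of $[o,u]$ at distance $t$ from $o$. If $t\le(u|v)_o$, then $q$ is within $\delta$ of the point of $[o,v]$ at distance $t$ from $o$. If $t\ge(u|v)_o$, then $q$ is within $\delta$ of $[u,v]$. In particular $d(o,[u,v])\le(u|v)_o+\delta$, and geodesic triangles are $\delta$-slim and have $\delta$-centers.
- **(H2)** $(u_0|u_N)_o\ge\min_i(u_{i-1}|u_i)_o-N\delta$.
- **(H3)** $[u_0,u_N]$ lies within $\delta(1+\log_2N)$ of $\bigcup_{i=1}^N[u_{i-1},u_i]$.
- **(H4)** (Morse lemma.) A $(K,K)$-quasigeodesic lies within $C(\delta,K,r)$ of any geodesic whose ends are within $r$ of its own.
- **(H5)** A geodesic space in which every geodesic triangle has an $r$-center is hyperbolic, with constant depending only on $r$.

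### Conventions

We treat both kinds of bundle together. Let $B_0$ be $B$ for a metric bundle, and the vertex set of $B$ for a graph bundle. Put $X_0=p^{-1}(B_0)$. Points of the base are always taken in $B_0$, and points of the total space are taken in $X_0$ through Section 4. We write $[u,v]_b$ for a geodesic of $F_b$. Distances are measured in $X$ or $B$ unless a fiber is specified.

After enlarging $f$ in the graph case, the definitions give the following.

- **(P1)** On each fiber $d\le d_b$, and $d\le r$ implies $d_b\le f(r)$.
- **(P2)** Any point $x$ can be moved into any fiber $F_b$ through a distance at most $c\lceil d(px,b)\rceil$. We call this *sliding* $x$ to $F_b$.
- **(P3)** Let $\beta$ be a path of length at most $n$ between points of $X_0$, and let $N\ge1$. There are *sample points* $x_0,\dots,x_N\in X_0$ within 1 of $\beta$ such that $x_0,x_N$ are its ends and $d(x_{i-1},x_i)\le n/N+1$.

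For (P3), subdivide $\beta$ evenly and, in the graph case, move the interior subdivision points to nearest vertices.

Fix the constants $\lambda,m,M_0$ of $6c$-flaring. Constants implicit in $O(\cdot)$ depend only on $f,c,\delta,\lambda,m,M_0$ and on any subscripts shown. Throughout, $k,L\ge1$.

### Lifts

A **$k$-lift** of a geodesic $\gamma$ in $B$ is a choice of points $\alpha(a)\in F_a$, for $a\in\gamma\cap B_0$, such that
$$d(\alpha(a),\alpha(a'))\le k\,d(a,a')+k.$$
Since $p$ is 1-Lipschitz, a $k$-lift is a $2k$-qi lift. (In the graph case, extend it to be constant on half-open edges.) Two lifts $\alpha,\alpha'$ of the same geodesic have *width* $w(a)=d_a(\alpha(a),\alpha'(a))$. Put $k_0=3c$.

Part (c) of the next lemma is Mitra's ladder construction [Mit], carried out over a single geodesic.

**Lemma 2.**

(a) *Every point over a geodesic lies on a $k_0$-lift of that geodesic.*

(b) *Suppose a $k$-lift starts at $q\in F_b$ and ends within $L$ of $x$. Then every geodesic $[b,px]$ has an $O_k(1)$-lift that starts at $q$ and ends within $O_k(L)$ of $x$.*

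(c) *Let $\alpha,\alpha'$ be $k$-lifts of $[b,a]$, and choose geodesics $R_e=[\alpha(e),\alpha'(e)]_e$ for $e\in[b,a]$. Every point of $R_b$ is joined to a point of $R_a$ by an $O_k(1)$-lift of $[b,a]$. Moreover,*
$$w(b)+1\le\exp\big(O_k(d(a,b)+1)\big)\,(w(a)+1).$$

(d) *There is a constant $A_k\ge 0$ such that any two $k$-lifts of a geodesic $[e_-,e_+]$ of length $2m$ with midpoint $e$ satisfy*
$$\lambda w(e)\le\max\{w(e_-),w(e_+)\}+A_k.$$

*Proof.* (a) Starting from the given point, slide successively to the fibers at distances $1,2,\dots$ along the geodesic, in both directions. Reach each remaining fiber by one slide from the preceding integer position. Each slide has length at most $c$, so the result is a $3c$-lift.

(b) Let the given lift lie over $[b,a]$, so that $d(a,px)\le L$. Put $t=\lfloor(a|px)_b\rfloor$. By (H1), we can slide its initial part of length $t$ onto the initial part of $[b,px]$. This fixes $q$ and moves each point by at most $c\delta$. Continue over the rest of $[b,px]$ using (a). By (1), the remaining parts of both geodesics have length at most $L+1$. Hence the old and new lifts end within $O_k(L)$ of each other.

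(c) Let $e,e'\in[b,a]$ with $d(e,e')\le1$. Sliding defines maps $\phi:F_e\to F_{e'}$ and $\psi:F_{e'}\to F_e$. By (P1), in the fiber metrics, each sends points at distance at most 1 to points at distance at most $f(2c+1)$, and both compositions are within $f(2c)$ of the identity. Since fibers are geodesic, $\phi$ is a quasi-isometry with uniform constants.

The map $\phi$ sends the ends of $R_e$ to within $f(2k+c)$ of those of $R_{e'}$, measured in $F_{e'}$. Therefore $w(e)+1\le O_k(1)(w(e')+1)$. By (H4), every point of $R_e$ is also within $O_k(1)$ of $R_{e'}$. Iterating the first statement gives the inequality. The second lets us build the lift as in (a), choosing its point over each $e$ in $R_e$.

(d) Replace the two lifts by $k_0$-lifts through the same two points over $e$. By (P1), this changes $w(e_\pm)$ by at most $2f((k+k_0)(m+1))$. The new lifts are $6c$-qi lifts, so flaring applies to them. Take $A_k=\lambda M_0+2f((k+k_0)(m+1))$. ∎

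It will matter that $\lambda$ and $m$ in (d) do not depend on $k$.

**Lemma 3.** *If $x,y\in F_b$ and $d(x,y)\le L$, then $d_b(x,y)\le\exp(O(L))$, and every geodesic $[x,y]_b$ lies within $O(L)$ of $x$.*

*Proof.* Take sample points $x_0,\dots,x_N$ for a geodesic of $X$ from $x$ to $y$, with $N=\lceil L\rceil$. By Lemma 2(a), some $u_i\in F_b$ is joined to $x_i$ by a $k_0$-lift. Here $u_0=x$ and $u_N=y$.

Since $d(x_{i-1},x_i)\le2$, Lemma 2(b) gives two $O(1)$-lifts of the same geodesic $[b,px_i]$ that start at $u_{i-1}$ and $u_i$ and end within $O(1)$ of $x_i$. Their final width is $O(1)$ by (P1), and $d(b,px_i)\le L+1$. By Lemma 2(c), $[u_{i-1},u_i]_b$ has length at most $\exp(O(L))$ and lies within $O(L)$ of $x$. Summing over $i$ proves the first claim, and (H3) proves the second. ∎

## 3. Shadows

The **shadow** $S_k(x,L)$ is the set of starting points of all $k$-lifts that end within $L$ of $x$. Shadows are related to the flow spaces used for trees in [KS].

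**Lemma 4 (convexity).** *For every $k$ there is $K\ge k$ with the following property. If $u,v\in F_b\cap S_k(x,L)$, then the $2\delta$-neighborhood of $[u,v]_b$ in $F_b$ lies in $S_K(x,KL)$.*

*Proof.* By Lemma 2(b), there are $O_k(1)$-lifts of one geodesic $[b,px]$ from $u$ and $v$ to points $u'$ and $v'$ within $O_k(L)$ of $x$. By Lemma 2(c), each point of $[u,v]_b$ is joined by an $O_k(1)$-lift to a point of $[u',v']_{px}$. That point is within $O_k(L)$ of $x$ by Lemma 3. Finally, moving the starting point of a lift by at most $2\delta$ in its fiber increases these bounds by at most $2\delta$. ∎

In the next lemma, the coefficient of $L$ does not depend on $E$.

**Lemma 5 (opposite shadows).** *For all $k$ and $E\ge0$ there is $M=M(k,E)>0$ with the following property. Suppose that $(px|py)_b\le E$, and that*
$$q,q'\in F_b\cap S_k(x,L)\cap S_k(y,L),\qquad d_b(q,q')\ge M.$$
*Then $\min\{d(q,x),d(q,y)\}\le O_k(L)+O_{k,E}(1)$.*

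*Proof.* By Lemma 2(b), there are $O_k(1)$-lifts of $[b,px]$ and $[b,py]$ that start at $q$ and end within $O_k(L)$ of $x$ and $y$ respectively. So it suffices to prove
$$\min\{d(b,px),d(b,py)\}\le O_k(L)+O_{k,E}(1).\tag{2}$$
If $px=py$, then $d(b,px)\le E$. Assume therefore that $px\ne py$.

We first join the two lifts. For $a\in[b,px]$ and $a'\in[b,py]$, the triangle inequality gives $d(a,b)+d(b,a')\le d(a,a')+2E$. Hence their lifted points are within $O_k(d(a,a')+E+1)$ of each other.

Each point $e$ of $\gamma=[px,py]$ is within $\delta$ of a point of $[b,px]\cup[b,py]$. Slide the corresponding lifted point to $F_e$, keeping the two terminal points over $px$ and $py$. This gives an $O_{k,E}(1)$-lift $\alpha$ of $\gamma$ whose ends are within $O_k(L)$ of $x$ and $y$. Construct $\alpha'$ from $q'$ in the same way.

Let $w$ be the width of $\alpha,\alpha'$, and let $A=O_{k,E}(1)$ be the constant that Lemma 2(d) gives for them. The function $h=w-A/(\lambda-1)$ satisfies
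$$\lambda h(e)\le\max\{h(e_-),h(e_+)\}\tag{3}$$
whenever $e_-,e_+\in\gamma$ lie at distance $m$ on either side of $e$.

By (H1), there is $e_0\in\gamma$ with $d(e_0,b)\le E+\delta+1$. The points $\alpha(e_0)$ and $\alpha'(e_0)$ are within $O_{k,E}(1)$ of $q$ and $q'$ respectively. If $h(e_0)<1$, then (P1) bounds $d_b(q,q')$ in terms of $k$ and $E$. Take $M$ larger than this bound. Then $h(e_0)\ge1$.

As long as $e_i$ is at distance at least $m$ from both ends of $\gamma$, use (3) to choose $e_{i+1}\in\gamma$ with $d(e_i,e_{i+1})=m$ and $h(e_{i+1})\ge\lambda h(e_i)$. No point repeats, so the process stops at some $e_j$ within $m$ of an end, say $px$. There $d(\alpha(e_j),\alpha'(e_j))\le O_k(L)+O_{k,E}(1)$. By Lemma 3,
$$\lambda^j\le w(e_j)\le\exp\big(O_k(L)+O_{k,E}(1)\big).$$
Since $d(b,px)\le E+\delta+1+(j+1)m$, this proves (2). ∎

## 4. A path cannot avoid a lift with the same ends

**Proposition 6.** *For every $k$ there is a function $\omega_k(n)=o(n)$ with the following property. If a path $\beta$ of length at most $n$ joins the ends of a $k$-lift, then every point $z$ of the lift is within $\omega_k(n)$ of $\beta$.*

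*Proof.* We may assume $k\ge k_0$. We show that for every integer $N\ge1$,
$$d(z,\beta)\le O_k(n/N)+O_{k,N}(1).\tag{4}$$
The infimum over $N$ of the right side is the required function.

Put $b=pz$ and $L=n/N+1$, and take sample points $x_0,\dots,x_N$ for $\beta$. Choose $u_i\in F_b$ joined to $x_i$ by a $k$-lift. Using the two halves of the given lift, we take $u_0=u_N=z$. The sides $\sigma_i=[u_{i-1},u_i]_b$ form a closed polygon in $F_b$. By Lemma 4, with $K=K(k)$,
$$\text{the $2\delta$-neighborhood of $\sigma_i$ in $F_b$ lies in }S_K(x_{i-1},KL)\cap S_K(x_i,KL).\tag{5}$$

Put $E=N\delta$, let $M=M(K,E)$ be given by Lemma 5, and put $g=M+N\delta$. Consider the $N$ Gromov products $h_i=(u_{i-1}|u_i)_z$, computed in $F_b$. One of the $N+1$ disjoint intervals
$$(r,r+g],\qquad r=0,g,\dots,Ng,$$
contains no $h_i$. Fix this $r$, and note that $r=O_{k,N}(1)$. Call $\sigma_i$ *near* if $h_i\le r$, and *far* if $h_i>r+g$. Every side is near or far. The sides $\sigma_1$ and $\sigma_N$ are near, because $h_1=h_N=0$.

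Let $I$ be the union of the sets $\{i-1,i\}$ over all near sides $\sigma_i$. It contains $0$ and $N$. Since $b$ lies on a geodesic from $px_0$ to $px_N$, we have $(px_0|px_N)_b=0$. By (H2) in $B$, there are consecutive elements $i<j$ of $I$ with
$$(px_i|px_j)_b\le E.$$
There are two cases.

*Case 1: $j=i+1$ and $\sigma_j$ is near.* By (1), $d(b,px_j)\le E+L$. By (H1), some $q\in\sigma_j$ is within $r+\delta$ of $z$. By (5), a $K$-lift starts at $q$ and ends within $KL$ of $x_j$. Its base geodesic has length at most $E+L+KL$. Hence $d(q,x_j)=O_k(L+E)$.

*Case 2: all of $\sigma_{i+1},\dots,\sigma_j$ are far.* Since $i,j\in I$, the sides $\sigma_i$ and $\sigma_{j+1}$ exist and are near. By (H2) in $F_b$,
$$(u_i|u_j)_z\ge r+g-N\delta=r+M.$$
Let $q,q'$ be the points of $[z,u_i]_b$ at fiber distances $r$ and $r+M$ from $z$.

We apply (H1) in $F_b$. Both points are within $\delta$ of $\sigma_i$, since $h_i\le r$. They are also within $\delta$ of the corresponding points of $[z,u_j]_b$. Those points are within $\delta$ of $\sigma_{j+1}$, since $h_{j+1}\le r$. By (5),
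$$q,q'\in S_K(x_i,KL)\cap S_K(x_j,KL).$$
As $d_b(q,q')=M$, Lemma 5 shows that $q$ is within $O_k(L)+O_{k,N}(1)$ of $x_i$ or $x_j$.

In both cases $d(z,q)\le r+\delta$, and $q$ is within $O_k(L)+O_{k,N}(1)$ of $\beta$. This proves (4). ∎

## 5. Centers of triangles

A *triangle of paths* consists of three paths, not necessarily geodesic, that join three corners cyclically.

**Proposition 7.** *There is a function $\eta(n)=o(n)$ such that every triangle of paths in $X$ of total length at most $n$ has an $\eta(n)$-center.*

*Proof.* Let $\beta_1,\beta_2,\beta_3$ be the sides. Extending them by segments of length at most $1/2$, we may assume that the corners lie in $X_0$. We may also assume $n\ge2$.

*Step 1: three lifts from almost the same point to the three sides.* Let $b$ be the projection of a corner. Take sample points for each side, with $N=\lceil n\rceil$. For each sample point $x$, choose $\bar x\in F_b$ joined to $x$ by a $k_0$-lift. Let $z$ be a $\delta$-center of a geodesic triangle in $F_b$ on the three points assigned to the corners.

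By (H3), for each $i$ the point $z$ is within $O(\log n)$ of some $z_i\in[\bar x,\bar y]_b$, where $x,y$ are consecutive sample points for $\beta_i$. Since $\bar x,\bar y\in S_{k_0}(x,2)$, Lemma 4 gives a $K$-lift $\alpha_i$, with $K=O(1)$, that starts at $z_i$ and ends within $O(1)$ of $\beta_i$. Shortening it slightly, assume that its base geodesic has integer length $T_i$. Then $T_i=O(n)$. Parametrize $\alpha_i$ so that $d(b,p\alpha_i(t))=t$.

*Step 2: the lift that reaches its side last gives a center.* Put $\rho=\omega_K(Cn)+C\log n=o(n)$, where $C=O(1)$ is sufficiently large. In particular,
$$\rho\ge1,\qquad d(z_i,z_j)\le\rho,\qquad d(\alpha_i(T_i),\beta_i)\le\rho.$$
Let $t_i\ge0$ be the least integer with $d(\alpha_i(t_i),\beta_i)\le2\rho$. Relabel so that $t_1$ is the largest. If $t_1=0$, then $z_1$ is a $3\rho$-center. Otherwise put $q=\alpha_1(t_1-1)$, so that
$$2\rho<d(q,\beta_1)\le2\rho+2K.$$
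We show that $d(q,\beta_j)=O(\rho)$ for $j=2,3$.

Join the two ends of $\alpha_1$ by the following path:

1. Go by geodesics from $z_1$ through $z_j=\alpha_j(0),\alpha_j(1),\dots,\alpha_j(t_j)$.
2. Go by a geodesic to a nearest point of $\beta_j$, and follow $\beta_j$ to its common corner with $\beta_1$.
3. Follow $\beta_1$ to a point nearest to $\alpha_1(T_1)$, and go by a geodesic to $\alpha_1(T_1)$.

This path has length $O(n)$ whatever the value of $t_j\le T_j$. We may therefore choose $C$ in advance so that its length is at most $Cn$. By Proposition 6, it passes within $\rho$ of $q$.

Part 3 lies within $\rho$ of $\beta_1$, so it does not come within $\rho$ of $q$. Part 2 lies within $2\rho$ of $\beta_j$, so if it comes within $\rho$ of $q$ we are done.

In the remaining case, $d(q,\alpha_j(t))=O(\rho)$ for some integer $t\le t_j$. Projecting to $B$ and comparing distances from $b$ gives $|t_1-1-t|=O(\rho)$. Since $t\le t_j\le t_1$, we get $t_j-t=O(\rho)$. Thus $q$ is within $O(\rho)$ of $\alpha_j(t_j)$, and hence of $\beta_j$. ∎

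The last step does not involve bundles. It is a variant of Bonk's detour criterion [Bon]. We include a proof, modeled on the usual proof of the Morse lemma [BH, Theorem III.H.1.7].

**Lemma 8.** *Let $Y$ be a geodesic space in which every triangle of paths of total length at most $n$ has an $\eta(n)$-center, where $\eta(n)=o(n)$. Then $Y$ is hyperbolic, with constant depending only on $\eta$.*

*Proof.* Take a geodesic triangle with corners $x,y,z$. Let $o$ be a point of $[x,y]$ nearest to $z$, and put $\beta=[x,o]\cup[o,z]$, where $[x,o]\subset[x,y]$. For $u\in[x,o]$ and $u'\in[o,z]$, the choice of $o$ gives
$$d(o,u')\le d(u,u'),\qquad\text{and hence}\qquad d(u,o)+d(o,u')\le3d(u,u').\tag{6}$$

Choose $v\in[x,z]$ maximizing $D=d(v,\beta)$. Let $v_-$ and $v_+$ be the points of $[x,z]$ at distance $2D$ on either side of $v$, using an endpoint instead if it is closer. Join $v_\pm$ to nearest points of $\beta$. These two points are at most $6D$ apart; join them along $\beta$. By (6), the resulting path from $v_-$ to $v_+$ has length at most $20D$. It stays at distance at least $D$ from $v$, since each connecting segment is either trivial, or starts $2D$ from $v$ and has length at most $D$.

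Together with $[v_-,v]$ and $[v,v_+]$, this path forms a triangle of total length at most $24D$. Take an $r$-center, with $r=\eta(24D)$. It is within $r$ of two points of $[x,z]$ on opposite sides of $v$. These points are at most $2r$ apart, so one of them is within $r$ of $v$. Hence $v$ is within $3r$ of the third side, and
$$D\le3\eta(24D).$$
Since $\eta(n)=o(n)$, we get $D\le D_0$ for a constant $D_0$ depending only on $\eta$.

So $[x,z]$ is covered by the closed $D_0$-neighborhoods of $[x,o]$ and $[o,z]$, and it meets both. By connectedness, some point of $[x,z]$ is within $D_0$ of points $u\in[x,o]$ and $u'\in[o,z]$. By (6), $d(o,u')\le2D_0$, so $d(o,[x,z])\le3D_0$. By symmetry, $d(o,[y,z])\le3D_0$. Thus $o$ is a $3D_0$-center, and (H5) applies. ∎

**Proof of Theorem 1.** By Proposition 7 and Lemma 8, $X$ is hyperbolic. The flaring hypothesis entered only through Lemma 2(d), with $k=6c$. The function $\eta$, and hence the hyperbolicity constant, depends only on $f,c,\delta,\lambda,m,M_0$. ∎
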